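\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
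\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Infinite characters on non-amenable linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every countable non-amenable linear group has continuum many traceable representations generating any prescribed II$_\infty$ factor with separable predual. This covers $\GL_n(\Q)$ and co-compact lattices, and answers questions of Bekka and Boutonnet. We also construct a countable group which contains $F_2$ and has no infinite character.
\end{abstract}

\maketitle

\section{Introduction}

Higher rank lattices have very few representations generating a finite factor. For $\PSL_n(\Z)$, $n \geq 3$, the only one of type II$_1$ is the regular representation, up to quasi-equivalence \cite{Be07}, and the same phenomenon occurs for many other lattices, see \cite{BH21}. We show here that for infinite traces there is no restriction at all on the factor.

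Throughout, groups are countable and representations are unitary. A factorial representation $\pi$ of $\Gamma$ is {\em traceable} if $\pi(\Gamma)''$ is semi-finite and $C^*(\pi(\Gamma))$ contains a non-zero positive element of finite trace. When this factor is of type I$_\infty$ or II$_\infty$, the resulting trace on the universal C*-algebra $C^*(\Gamma)$ is called an {\em infinite character}, of type I or II accordingly.

Nilpotent groups have no infinite characters \cite{CM84}, and neither does $\GL_n(K)$ when $K$ is algebraic over a finite field \cite{Ro89}. Answering a question of Rosenberg, Bekka \cite{Be18} found infinite characters of type I on $\GL_n(K)$, $n \geq 2$, for many other fields, including $\Q$, and on $\SL_n(\Z)$. He asked whether $\GL_n(\Q)$ has any of type II \cite[Remark 5]{Be18}. Boutonnet \cite{Bo22} then obtained uncountably many infinite characters of type II on $\SL_n(\Z)$, $n \geq 2$. He left open Bekka's question, and raised the case of co-compact lattices in higher rank.

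Boutonnet induces representations from a subgroup whose intersections with its conjugates are under control: either an a-normal subgroup in the sense of \cite{BK20}, or a block diagonal subgroup of $\SL_n(\Z)$. We also use induction, but we put the rigidity into the representation that is being induced. All that we need to know about the subgroup is then a condition on centralizers.

\begin{defn*}
Let $F < \Gamma$ be a non-abelian free subgroup of finite rank, and let $C$ be its centralizer in $\Gamma$. We say that $F$ has an {\em inner gap} if the conjugation action of $F$ on $\Gamma \setminus C$ has no invariant mean.
\end{defn*}

We write $\cK$ for the compact operators on $\ell^2$ and $\lambda$ for regular representations. Tensor products of C*-algebras are minimal.

\begin{thm}\label{main}
Assume that $\Gamma$ contains a free subgroup with an inner gap, with centralizer $C$. Then for every separable unital C*-algebra $B$, some quotient of $C^*(\Gamma)$ has a hereditary subalgebra isomorphic to $\cK \ot B \ot C^*_r(C)$.
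\end{thm}

\begin{cor}\label{factors}
Under the same assumption, $\Gamma$ has continuum many traceable factorial representations of type II$_\infty$, pairwise incomparable for weak containment.
\end{cor}

The assumption holds for every group which contains $F_2$ and satisfies the chain condition on centralizers. In a linear group we can moreover arrange that $C$ is amenable, which gives our main application.

\begin{thm}\label{linear}
Let $\Gamma$ be a non-amenable linear group, over an arbitrary field, and let $M$ be a factor with separable predual. There are representations $\pi_t$ of $\Gamma$, $t \in [0,1]$, pairwise incomparable for weak containment, such that
\[\pi_t(\Gamma)'' \simeq B(\ell^2) \ovt M \quad \text{for all } t.\]
If $M$ is semi-finite, they can all be chosen traceable.
\end{thm}

This applies to $\GL_n(\Q)$, $n \geq 2$, and, through the adjoint representation, to every lattice in a non-compact connected semi-simple Lie group. So both questions above have a positive answer. Already for $\SL_n(\Z)$ it improves on \cite{Bo22}, since the II$_\infty$ factor is arbitrary. Non-amenability is also necessary for the conclusion, because amenable groups generate only injective von Neumann algebras. Together with \cite{Ro89}, the theorem shows that for a countable field $K$ and $n \geq 2$, the group $\GL_n(K)$ has an infinite character of type II if and only if $K$ is not algebraic over a finite field.

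It is natural to expect that Corollary \ref{factors} holds for every non-amenable group, or at least for every group containing $F_2$. This is false.

\begin{thm}\label{counter}
There is a countable group containing $F_2$ which has no infinite character, either of type I or of type II.
\end{thm}

We do not know whether such a group can be finitely generated, and we do not determine which amenable linear groups have infinite characters.

Let us describe the proof of Theorem \ref{main}. An element of $\Gamma$ may conjugate a subgroup of $F$ onto another one in a way that we cannot control. We build a positive definite function on $F$ out of a random graph, whose asymmetry makes it correlate with such a partial isomorphism only where the latter is essentially the identity. The inner gap takes care of this last possibility. We obtain an isolated eigenvalue in the induced representation, and we can compute the corresponding corner exactly.

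\section{Preliminaries}

\subsection{Hereditary subalgebras}

The following fact is standard.

\begin{lem}\label{hereditary}
Let $A$ be a separable unital C*-algebra, $E \subset A$ a hereditary subalgebra, and $\sigma$ a non-degenerate representation of $E$ on a separable Hilbert space, generating an infinite factor. There is a representation $\pi$ of $A$ with $\pi(A)'' \simeq \sigma(E)''$ and $E \cap \ker \pi = \ker \sigma$. If $\sigma$ is traceable, so is $\pi$.
\end{lem}
\begin{proof}
Let $H_0$ be the space of $\sigma$. Extend $\sigma$ to a representation $\pi$ of $A$ on a space $H \supset H_0$ \cite[2.10.2]{Di77}. We may assume that $\pi(A)H_0$ is total, so that $H$ is separable. Since $EAE \subset E$, we have $\pi(E)H \subset H_0$, which gives the statement on kernels. It follows that the projection $P$ onto $H_0$ is the strong limit of the image of an approximate unit of $E$. Thus $P \in \pi(A)''$ and $P\pi(A)''P = \sigma(E)''$. The central support of $P$ is $1$, so $\pi(A)''$ is a factor, in which the infinite projection $P$ is equivalent to $1$. Elements of finite trace in this corner have finite trace in $\pi(A)''$.
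\end{proof}

\subsection{Asymmetric graphs}

We need a variant of the classical asymmetry of random graphs \cite{ER63, KSV02}. Write $[n] = \{1,\dots,n\}$, denote adjacency by $\sim$, and set
\[d = n^{1/20}, \qquad D = 2d, \qquad r = d^{-3}.\]

\begin{lem}\label{graph}
For every large $n$ there is a graph on $[n]$ with the following properties.
\begin{enumerate}
\item All degrees are at most $D$.
\item Every $S \subset [n]$ is joined to its complement by at least $\frac{d}{2n}|S|(n-|S|)$ edges.
\item For every set of vertices $I$ and every injection $\theta$ of $I$ into the vertex set, at most $25|I|$ pairs $(k,l) \in I^2$ satisfy $k \sim l$, $\theta k \sim \theta l$ and $(\theta k,\theta l) \neq (k,l)$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose the edges independently with probability $p = d/n$. By Chernoff's bounds, (1) fails with probability at most $ne^{-d/3}$, and (2) with probability at most $\sum_{s \geq 1} n^s e^{-ds/16}$. Both tend to $0$.

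Suppose that (3) fails for $(I,\theta)$, with $|I| = s$. At most $s$ pairs satisfy $(\theta k,\theta l) = (l,k)$. So there are at least $12s$ edges $\epsilon \subset I$ such that $\theta\epsilon$ is an edge different from $\epsilon$. Each of the sets $\{\epsilon,\theta\epsilon\}$ meets at most two others, so $4s$ of them are pairwise disjoint. Hence (3) fails with probability at most
\[\sum_{s = 1}^n n^{2s}\binom{s^2}{4s}p^{8s} \leq \sum_{s \geq 1} (n^6p^8)^s = \sum_{s \geq 1}(d^8/n^2)^s,\]
which also tends to $0$.
\end{proof}

We add to this graph six new vertices and the three isolated edges $\{n+2j-1,n+2j\}$, $j = 1,2,3$. Put $m = n+6$. From now on $\sim$ refers to this graph on $[m]$. It satisfies (1), and it satisfies (3) with $27$ in place of $25$.

\subsection{A positive definite kernel}\label{kernel}

Let $x_1,\dots,x_m$ be a free family in a group $\Gamma$, and let $\Sigma$ be the subgroup generated by all $x_i^{-1}x_j$. We call the elements of $\Gamma$ {\em points}, and the sets $\{zx_1,\dots,zx_m\}$, $z \in \Gamma$, {\em blocks}. By freeness, the incidence graph of points and blocks is a forest. Its components correspond to the cosets $T \in \Gamma/\Sigma$.

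Declare $zx_i$ and $zx_j$ to be {\em adjacent} when $i \sim j$, so that each block is a copy of our graph. Let $\dist$ be the resulting graph distance on $\Gamma$, possibly infinite, and put
\[\Psi(u,v) = r^{\dist(u,v)}.\]
This kernel is left invariant. If a point $b$ lies on the path from $u$ to $v$ in the forest, then
\begin{equation}\label{markov}
\Psi(u,v) = \Psi(u,b)\Psi(b,v).
\end{equation}
Kernels of this kind go back to Haagerup \cite{Ha79} and Bo\.zejko \cite{Bz89}. The rooted bases that we now introduce are modelled on those of \cite{JV84,PS86}.

Equip the vector space with basis $(\xi_v)_{v \in \Gamma}$ with the Hermitian form $\langle \xi_u,\xi_v\rangle = \Psi(u,v)$. A {\em rooting} is a choice of a point $o_T$ in each $T \in \Gamma/\Sigma$. Given a rooting, the {\em parent} of a block is its point closest to the root in the forest, and its other points are its {\em children}. A point $v$ which is not a root is a child of a unique block $\fb(v)$, whose parent we denote by $\hat v$. Put
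\[e_v = \xi_v - \Psi(v,\hat v)\xi_{\hat v}, \qquad e_{o_T} = \xi_{o_T}.\]
These vectors form a basis. By \eqref{markov}, $\langle e_v,\xi_u\rangle = 0$ unless the path from $u$ to its root passes through $\fb(v)$. It follows that $\langle e_u,e_v \rangle = 0$ for $u \neq v$, unless $u$ and $v$ are children of the same block. For two children of a block with parent $b$ we have $\langle e_u,e_v\rangle = \Psi(u,v) - \Psi(u,b)\Psi(b,v)$. So the Gram matrix differs from the identity by a symmetric matrix with absolute row sums at most $2\sum_{k \geq 1}(Dr)^k \leq 4Dr$.

For large $n$ the form is therefore positive definite. We denote the completion by $H = \bigoplus_T H_T$. For any finitely supported family $(\eta_v)$ in another Hilbert space,
\begin{equation}\label{riesz}
\Big\| \sum_v e_v \ot \eta_v \Big\|^2 \geq (1-4Dr)\sum_v \|\eta_v\|^2.
\end{equation}

We have to compare the bases given by two rootings. Write $v \to u$ if $u = v$, or if $u$ belongs to $\fb(v)$ and is adjacent to $v$. For a non-negative $f \in \ell^2(\Gamma)$ put
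\[\tilde f(u) = \Big(\sum_{v \to u} f(v)^2\Big)^{1/2}.\]
Then $f \leq \tilde f$ and $\|\tilde f\|^2 \leq (D+1)\|f\|^2$. A {\em matching} is a subset of $\Gamma \times \Gamma$ on which both coordinate projections are injective.

\begin{lem}\label{two roots}
Take two rootings, and mark with a prime the objects defined by the second one. There is a matching $P$, made of pairs of adjacent points, such that for all non-negative $f,f' \in \ell^2(\Gamma)$,
\begin{multline*}
\sum_{u,v} |\langle e_v,e'_u\rangle| f(v)f'(u) \\
\leq r\sum_{(v,u) \in P} f(v)f'(u) + 4\sqrt{2D+1}\,\langle \tilde f,\tilde f'\rangle + 16D^2r^2\|f\|\|f'\|.
\end{multline*}
Here $\tilde f'$ is computed from $f'$ with the second rooting.
\end{lem}
\begin{proof}
By the Cauchy--Schwarz inequality we may work in a single component $T$, with roots $o$ and $o'$. Expanding $\langle e_v,e_u'\rangle$ gives at most two positive and two negative terms. By the triangle inequality each has modulus at most $r^{\dist(u,v)}$. So
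\[|\langle e_v,e'_u\rangle| \leq 2r^{\dist(u,v)}.\]

Let $o = p_0,\fb_1,p_1,\dots,\fb_L,p_L = o'$ be the path between the roots in the forest, and let $\Omega = \{o\} \cup \fb_1 \cup \dots \cup \fb_L$. Any other block has the same parent for both roots, and $e_v = e_v'$ for its children. Partition $T$ into {\em pieces}, namely $\Omega$ and the sets of children of the blocks off the path. Then $\langle e_v,e_u'\rangle = 0$ unless $u$ and $v$ lie in the same piece.

Blocks are convex for $\dist$, and so is $\Omega$, since a path leaving one of these sets must come back through the same point. They all have degrees at most $2D$. So at most $(2D)^k$ points in the piece of $v$ are at distance $k$ from $v$. By Schur's test, the pairs at distance at least $2$ contribute at most
\[2\sum_{k \geq 2}(2Dr)^k\|f\|\|f'\| \leq 16D^2r^2\|f\|\|f'\|.\]

For a given $u$, at most $2D+1$ points $v$ of its piece satisfy $v \to u$. Hence the pairs with $v \to u$ contribute at most $2\sqrt{2D+1}\sum_u \tilde f(u)f'(u) \leq 2\sqrt{2D+1}\langle \tilde f,\tilde f'\rangle$. The same bound holds for the pairs with $u \to' v$.

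In each remaining pair, $v$ and $u$ are distinct adjacent points of a block whose parent is $v$ for the root $o$ and $u$ for the root $o'$. Thus $(v,u) = (p_{k-1},p_k)$ for some $k$, and these pairs form a matching $P$. For them, \eqref{markov} gives
\[\langle e_v,e_u'\rangle = r\,(1-\Psi(v,\hat v)^2)(1-\Psi(u,\hat u')^2) \in [0,r],\]
where the first bracket is omitted if $v = o$ and the second if $u = o'$.
\end{proof}

\subsection{A counting lemma}

We keep the same notation and put
\[W = \{x_i^{-1}x_j \mid i,j \in [n],\ i \sim j\}, \qquad a = \sum_{w \in W} w \in \C[\Sigma].\]
The three new edges do not occur in $W$. The element $a$ is self-adjoint, and $nd/4 \leq |W| \leq nD$ by Lemma \ref{graph}. Haagerup's inequality \cite{Ha79} states that $\|\lambda(f)\| \leq (k+1)\|f\|_2$ if $f$ is supported on the reduced words of length $k$ in a free group. In particular,
\begin{equation}\label{haagerup}
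\|\lambda(a)\| \leq 3|W|^{1/2}.
\end{equation}

The asymmetry of the graph is used in the next lemma, which requires no assumption on $\Gamma$.

\begin{lem}\label{count}
For each $w \in W$, let $P_w$ be a matching such that $wu$ is adjacent to $v$ for all $(u,v) \in P_w$. Let $\cS$ be the set of triples $(w,u,v)$ with $(u,v) \in P_w$ and $v \neq wuw^{-1}$. If $n$ is large enough, then for all non-negative $f \in \ell^2(\Gamma)$,
\[\sum_{(w,u,v) \in \cS} f(u)f(v) \leq (120n|W|)^{1/2}\|f\|^2.\]
\end{lem}
\begin{proof}
Let $A \subset \Gamma$ be finite. Call a pair $(u,l) \in A \times [m]$ {\em right repeated} if $ux_l^{-1} = u'x_{l'}^{-1}$ for some other pair $(u',l') \in A \times [m]$. These pairs are the incidences between $A$ and the blocks which contain at least two points of $A$. If there are $k$ of them, they form a forest with at most $|A| + k/2$ vertices, so $k \leq 2|A|$. Similarly, call $(j,u) \in [m] \times A$ {\em left repeated} if $x_ju = x_{j'}u'$ for some other such pair. Applying the previous bound to $A^{-1}$, we see that there are at most $2|A|$ left repeated pairs.

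{\bf Claim.} At most $60n|A|$ triples of $\cS$ satisfy $u,v \in A$.

For such a triple write $w = x_i^{-1}x_j$ and $v^{-1}wu = x_k^{-1}x_l$. Then $i \sim j$, $k \sim l$, $(i,j) \neq (k,l)$, and we can set
\[z := x_jux_l^{-1} = x_ivx_k^{-1}.\]
Since $P_w$ is a matching, the triple is determined by $(w,u)$, and also by $(w,v)$.

First discard the triples for which $(j,u)$ or $(i,v)$ is left repeated. There are at most $4D|A|$ of them.

Next discard those for which $(u,l)$ or $(v,k)$ is right repeated. To count them, let $A_1$ be the set of all $u'x_{l'}^{-1}x_{k'}$ with $(u',l')$ right repeated and $k' \sim l'$, so that $|A_1| \leq 2D|A|$. For these triples we have $w^{-1}v \in A_1$ or $wu \in A_1$. By \eqref{haagerup}, their number is at most
\[2\langle \lambda(a)1_A,1_{A_1}\rangle \leq 6(|W||A||A_1|)^{1/2} \leq 6D\sqrt{2n}\,|A|.\]

For $z \in \Gamma$, let $I_z$ be the set of $l \in [m]$ such that $zx_l = x_ju$, where $(j,u) \in [m] \times A$ is not left repeated and $(u,l)$ is not right repeated. The first condition makes $\theta_z(l) := j$ well defined. The second makes $\theta_z$ injective, because $ux_l^{-1} = x_j^{-1}z$. A triple that was not discarded is determined by $(z,k,l)$, and it satisfies $k,l \in I_z$ and $(\theta_zk,\theta_zl) = (i,j)$. By property (3) of the graph, there are at most
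\[27\sum_{z \,:\, |I_z| \geq 2}|I_z|\]
such triples. When $|I_z| \geq 2$ and $l \in I_z$, the pair $(zx_l,l)$ is right repeated for the set $\bigcup_j x_jA$. So the last sum is at most $2m|A|$. The claim follows, as $4D + 6D\sqrt{2n} + 54m \leq 60n$ for large $n$.

Applying the claim to the sets $\{f^2 > t\}$ and integrating over $t > 0$, we get
\[\sum_{\cS}\min(f(u),f(v))^2 \leq 60n\|f\|^2.\]
Since each $P_w$ is a matching, we also have $\sum_\cS \max(f(u),f(v))^2 \leq 2|W|\|f\|^2$. We conclude with the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of the main results}

\subsection{General results}

Let $F < \Gamma$ be a free subgroup with an inner gap, with centralizer $C$. Fix a basis $t,b_1,\dots,b_k$ of $F$ and put
\[y_{qk+l} = t^qb_lt^{-q} \quad (q \geq 0,\ 1 \leq l \leq k), \qquad x_i = y_1y_2\cdots y_i.\]
The $y_i$ form a free family, hence so do the $x_i$. We apply the previous section to $x_1,\dots,x_m$. This choice ensures that the gap is uniform in $n$.

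\begin{lem}\label{uniform}
There is $\delta \in (0,1)$ such that for all large $n$ and all non-negative $f \in \ell^2(\Gamma \setminus C)$,
\[\sum_{w \in W}\sum_u f(u)f(wuw^{-1}) \leq (1-\delta)|W|\|f\|^2.\]
\end{lem}
\begin{proof}
In this proof $F$ acts by conjugation. As there is no invariant mean, there is $c_0 > 0$ such that $\|t\nu - \nu\|_1 + \sum_l\|b_l\nu-\nu\|_1 \geq c_0$ for every probability measure $\nu$ on $\Gamma \setminus C$.

Assume that $\|f\| = 1$ and let $\mu = f^2$. Take $Q = \lfloor n/k \rfloor - 1$ and $\nu = \frac1Q\sum_{q=1}^Q t^{-q}\mu$. Then $\|t\nu-\nu\|_1 \leq 2/Q$, and hence
\[\sum_{i=2}^n \|x_i\mu - x_{i-1}\mu\|_1 = \sum_{i=2}^n\|y_i\mu-\mu\|_1 \geq Q\sum_l\|b_l\nu-\nu\|_1 \geq c_0Q-2.\]
By the triangle inequality, the left hand side is at most $\frac2n\sum_{i,j \in [n]}\|x_i\mu-x_j\mu\|_1$. Applying Lemma \ref{graph}(2) to the level sets of the functions $i \mapsto (x_i\mu)(u)$, we obtain
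\[\sum_{w \in W}\|w\mu-\mu\|_1 = \sum_{\substack{i,j \in [n] \\ i \sim j}}\|x_i\mu-x_j\mu\|_1 \geq \frac{d}{2n}\sum_{i,j \in [n]}\|x_i\mu-x_j\mu\|_1 \geq \frac d4(c_0Q-2).\]
For large $n$ this is at least $c_1|W|$, with $c_1 > 0$ independent of $n$ and $f$. Finally, $\|w\mu-\mu\|_1^2 \leq 4\|wf-f\|^2 = 8(1-\langle wf,f\rangle)$. By the Cauchy--Schwarz inequality, $\delta = c_1^2/8$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose self-adjoint generators $h_1,h_2,\dots$ of $B$ tending to $0$ in norm. Let $B_1$ be the C*-algebra generated by $S \ot 1$ and $\sum_j E_{jj} \ot h_j$, where $S$ is the unilateral shift and the $E_{jj}$ are the diagonal matrix units. It contains $\cK \ot B$ as an ideal. It is unital and generated by three self-adjoint elements, hence by three unitaries $U_1,U_2,U_3$. It suffices to realize $B_1 \ot C^*_r(C)$ as a corner of a quotient of $C^*(\Gamma)$.

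Represent $B_1$ faithfully on a Hilbert space $H_\rho$. Define a representation $\rho$ of $\langle x_1,\dots,x_m\rangle$ by $\rho(x_{n+2j}) = U_j$ for $j = 1,2,3$, and $\rho(x_i) = 1$ for the other indices. Then $\rho$ is trivial on $W$, and it maps $g_j := x_{n+2j-1}^{-1}x_{n+2j} \in \Sigma$ to $U_j$.

Since $C \cap F = \{e\}$, we can choose a rooting with $o_{c\Sigma} = c$ for all $c \in C$. Define a representation $\pi$ of $\Gamma$ on $H \ot H_\rho$ by
\[\pi(g)(\xi_v \ot \eta) = \xi_{gv} \ot \rho(o_{gT}^{-1}\,g\,o_T)\eta, \quad \text{for } v \in T.\]
It is induced from $\sigma \ot \rho$, where $\sigma$ is the representation of $\Sigma$ on $H_\Sigma$ by translation. Put $s = r|W|$.

{\bf Claim.} For $n$ large enough, $|\langle \pi(a)\eta,\eta\rangle| \leq (1-\delta/2)s\|\eta\|^2$ for every vector $\eta$ orthogonal to all the subspaces $\xi_c \ot H_\rho$, $c \in C$.

By density we may assume that $\eta$ is a finite sum $\sum_{v \notin C}e_v \ot \eta_v$. Let $f(v) = \|\eta_v\|$. Fix $w \in W$ and take as a second rooting the translate of the first one by $w$. Then $\pi(w)(e_u \ot \eta_u) = e'_{wu} \ot \eta'_u$ with $\|\eta_u'\| = f(u)$. We apply Lemma \ref{two roots} to $f' = \lambda(w)f$, for which $\tilde f' = \lambda(w)\tilde f$, and sum over $w$. This gives
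\[|\langle\pi(a)\eta,\eta\rangle| \leq r\sum_{w \in W}\sum_{(u,v) \in P_w} f(u)f(v) + 4\sqrt{2D+1}\,\langle\lambda(a)\tilde f,\tilde f\rangle + 16D^2r^2|W|\|f\|^2,\]
where the $P_w$ are matchings as in Lemma \ref{count}. In the first sum, Lemma \ref{uniform} bounds the terms with $v = wuw^{-1}$ and Lemma \ref{count} bounds the others. Using also \eqref{haagerup}, we get
\[|\langle\pi(a)\eta,\eta\rangle| \leq \Big(1 - \delta + \sqrt{\frac{120n}{|W|}} + \frac{12(D+1)\sqrt{2D+1}}{r|W|^{1/2}} + 16D^2r\Big)s\|f\|^2.\]
The three error terms are $O(d^{-1/2})$, $O(d^4n^{-1/2})$ and $O(d^{-1})$, so they tend to $0$. Since $Dr \to 0$ as well, the claim follows from \eqref{riesz}.

Fix such an $n$. The subspace $\bigoplus_{c \in C}H_{c\Sigma} \ot H_\rho$ identifies with $H_\Sigma \ot H_\rho \ot \ell^2(C)$. It is invariant under $\Sigma C$, which acts on it by
\[\pi(gc) = \sigma(g) \ot \rho(g) \ot \lambda(c), \quad \text{for } g \in \Sigma,\ c \in C.\]
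In particular $\pi(a)$ acts on it as $\sigma(a) \ot 1 \ot 1$. On its orthogonal complement, $\pi(a) \leq (1-\delta/2)s$ by the claim.

We have $\langle\sigma(a)\xi_e,\xi_e\rangle = s$, while the compression of $\sigma(a)$ to $\xi_e^\perp$ is at most $(1-\delta/2)s$. So the spectral subspace of $\sigma(a)$ for the interval $((1-\delta/2)s,\infty)$ has dimension exactly one. It is spanned by a unit vector $\zeta$ with $\langle\zeta,\xi_e\rangle \neq 0$. Consequently the projection $p$ onto $\zeta \ot H_\rho \ot \ell^2(C)$ is a continuous function of $\pi(a)$, and it belongs to $A := C^*(\pi(\Gamma))$.

Let us compute $pAp$. We have $p\pi(g)p = 0$ for $g \notin \Sigma C$, and
\[p\pi(gc)p = \langle\sigma(g)\zeta,\zeta\rangle\,\rho(g) \ot \lambda(c), \quad \text{for } g \in \Sigma,\ c \in C.\]
Hence $1 \ot C^*_r(C) \subset pAp \subset B_1 \ot C^*_r(C)$. Since $\langle\zeta,\xi_e\rangle \neq 0$, the vector $\zeta$ lies in the closed span of the vectors $\sigma(a)^k\xi_e$, hence in that of the $\xi_v$, $v \in \langle W\rangle$. For $u,v \in \langle W\rangle$ there is no cancellation in the product $u^{-1}g_jv$, so \eqref{markov} gives $\Psi(u,g_jv) = r\,\Psi(u,e)\Psi(e,v)$. Therefore
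\[\langle\sigma(g_j)\zeta,\zeta\rangle = r|\langle\zeta,\xi_e\rangle|^2 \neq 0.\]
So $pAp$ contains each $U_j \ot 1$, and $pAp = B_1 \ot C^*_r(C)$.
\end{proof}

Corollary \ref{factors} is the special case of the next statement in which $M$ is of type II$_1$.

\begin{prop}\label{precise}
Under the assumption of Theorem \ref{main}, there is a finite factor $M_C$, equal to $\C$ if $C$ is amenable, with the following property. For every factor $M$ with separable predual there are representations $\pi_t$ of $\Gamma$, $t \in [0,1]$, pairwise incomparable for weak containment, such that $\pi_t(\Gamma)'' \simeq B(\ell^2) \ovt M \ovt M_C$. They are traceable if $M$ is semi-finite.
\end{prop}
\begin{proof}
Let $\omega$ be the GNS representation of an extreme tracial state of $C^*_r(C)$, and let $M_C$ be the finite factor that it generates. If $C$ is amenable we take the trivial representation.

Represent $M$ on a separable Hilbert space. Choose a separable, unital, weakly dense C*-subalgebra $B_0 \subset M$, containing a non-zero finite projection if $M$ is semi-finite. Let $B = C([0,1],B_0)$ and let $\mathrm{ev}_t$ be the evaluation at $t$. The representations $\id \ot \mathrm{ev}_t \ot \omega$ of $\cK \ot B \ot C^*_r(C)$ generate $B(\ell^2) \ovt M \ovt M_C$. Their kernels are pairwise incomparable, and they are traceable if $M$ is semi-finite. It remains to apply Theorem \ref{main} and Lemma \ref{hereditary}.
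\end{proof}

A non-amenable group cannot preserve a mean on a set where all stabilizers are amenable. So $F$ has an inner gap as soon as every element which centralizes a non-cyclic subgroup of $F$ centralizes $F$. If $\Gamma$ contains $F_2$ and satisfies the ascending chain condition on centralizers, this is the case for any copy of $F_2$ whose centralizer is maximal among those of such copies.

\subsection{The case of linear groups}

Theorem \ref{linear} follows from Proposition \ref{precise} and the next result.

\begin{prop}
Every non-amenable linear group $\Gamma$ contains a free subgroup with an inner gap whose centralizer is amenable.
\end{prop}

Claim 2 below is a known kind of statement, see \cite{TD20}, and \cite{BB25} for a uniform spectral gap. We include a short proof.

\begin{proof}
Closures and dimensions refer to the Zariski topology over an algebraically closed field. We use the Tits alternative \cite{Ti72}: a finitely generated linear group is virtually solvable or contains $F_2$.

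Call a non-abelian free subgroup $F < \Gamma$ of finite rank {\em good} if its closure $G$ is connected and perfect. Every non-amenable subgroup of $\Gamma$ contains a good subgroup. Indeed, it contains non-abelian free subgroups of finite rank, and we may choose one, $F$, with minimal closure $G$. Both $F \cap G^\circ$ and $F \cap [G,G]$ contain $F_2$, so $G = G^\circ = [G,G]$.

{\bf Claim 1.} If $F$ is good and $G_1$ is a proper closed normal subgroup of $G$, then the image of $F$ in $G/G_1$ is non-amenable.

Otherwise this image is virtually solvable. Then the connected group $G/G_1$ is both solvable and perfect, hence trivial.

{\bf Claim 2.} Every good subgroup $F$ has an inner gap.

The stabilizers of the conjugation action on $\Gamma \setminus C$ are not dense in $G$. So if the claim fails, there is an $F$-set $X$ with an invariant mean $\mu$, all of whose stabilizers have dimension at most $k$, for some $k < \dim G$. Choose $(X,\mu,k)$ with $k$ minimal. For $x \in X$, let $G_x$ be the identity component of the closure of the stabilizer of $x$.

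Iterated integration defines an invariant mean on $X \times X$. By minimality, the invariant set of pairs whose stabilizer has dimension less than $k$ has mean zero. All other pairs $(x,y)$ satisfy $G_x = G_y$. So for some $x$, the set $Y = \{y \mid G_y = G_x\}$ has mean greater than $1/2$. Its translates are equal or disjoint, so $Y$ is $F$-invariant. Hence $G_x$ is normalized by $F$, and thus by $G$. The group $F/(F \cap G_x)$ acts on the set of $(F \cap G_x)$-orbits in $Y$ with finite stabilizers and an invariant mean. So it is amenable, which contradicts Claim 1.

{\bf Claim 3.} If $F$ is good and $\dim G$ is maximal among good subgroups, then $C$ is amenable.

Let $b_1,b_2,\dots$ be a basis of $[F,F]$, which is free of infinite rank. For large $j$, the identity component of the closure of $\langle b_1,\dots,b_j\rangle$ is a group $G_1$ independent of $j$. It is normalized by $F$, and the image of $[F,F]$ in $G/G_1$ is locally finite. Claim 1 gives $G_1 = G$. So we can fix $j$ such that $\langle b_1,\dots,b_j\rangle$ is dense in $G$.

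Suppose that $C$ is non-amenable. It contains a good subgroup, with basis $c_1,\dots,c_l$ and closure $G'$. The elements
\[b_1,\dots,b_j,\ b_{j+1}c_1,\dots,b_{j+l}c_l\]
of $FC \simeq F \times C$ form a free family, since their projections to $F$ do. The closure of the group they generate contains $G$, hence also each $c_i$. So it is $GG'$, which is connected and perfect. As $G'$ is non-abelian and commutes with $G$, it is not contained in $G$. Thus $\dim GG' > \dim G$, a contradiction.
\end{proof}

\subsection{A group without infinite characters}

Our example is an extension by $\Z$ of an increasing union of groups which are virtually products of free groups. Each of them will be conjugate to a diagonal copy of itself, as in the mitotic groups of \cite{BDH80}, and also to the graphs of many homomorphisms with finite image.

Let $L = \Z/2 * \Z/2 * \Z/2$, and let $K_0 \simeq F_2$ be the subgroup of words of even length. Let $K_{n+1}$ be the subgroup generated by the squares in $K_n$. The $K_n$ are finite index normal subgroups of $L$ with trivial intersection. We will use the wall metrics of Arzhantseva, Guentner and \v Spakula, in the following form. Here $|\cdot|$ is the word length in $K_0$.

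\begin{lem}[{\cite[Sections 3 and 4]{AGS12}}]\label{walls}
There are conditionally negative definite functions $\ell_i$ on $K_0$, factoring through $K_0/K_{i+1}$, such that $0 \leq \ell_i \leq |\cdot|$ and the following holds. For every $R$ and all large $i$, each $g$ with $\ell_i(g) \leq R$ is congruent modulo $K_{i+1}$ to an element of length at most $R$.
\end{lem}

Explicitly, $\ell_i(g)$ is the number of edges of the Cayley graph of $K_0/K_i$ which the path of $g$ crosses an odd number of times. The last property holds once the girth of this graph exceeds $R$.

We view $\Mon_k(L) := L^k \rtimes \Sym(k)$ as the group of $k \times k$ monomial matrices with entries in $L$. So we can form direct sums, and Kronecker products with permutation matrices. Starting from $k_0 = 5$, put
\[N_n = \Mon_{k_n}(L), \qquad Q_n = N_n/K_n^{k_n}, \qquad k_{n+1} = 2k_n|Q_n|^2.\]
Let $R_n$ be the regular permutation representation of $Q_n$, viewed on $N_n$. Define an embedding $j_n : N_n \times N_n \to N_{n+1}$ by
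\[j_n(g,h) = (g \oplus h) \ot R_n(g) \ot R_n(h),\]
and set
\[\iota_n(g) = j_n(g,e), \qquad \kappa_n(g) = j_n(e,g), \qquad \Delta_n(g) = j_n(g,g).\]
We regard the $\iota_n$ as inclusions and put $N = \bigcup_n N_n$. Then $\kappa_n(N_n)$ commutes with $N_n$, and $\Delta_n(g) = g\kappa_n(g)$.

\begin{lem}\label{tower}
The group $N$ has the following properties.
\begin{enumerate}
\item Some element of $N_{n+1}$ conjugates $j_n(g,h)$ to $j_n(h,g)$ for all $g,h \in N_n$.
\item If $l \leq n$ and $\varphi: N_l \to N_n$ is a homomorphism which is trivial on $K_n^{k_l}$, there is $t \in N$ such that $tgt^{-1} = g\kappa_n(\varphi(g))$ for all $g \in N_l$.
\item A normal subgroup of $N$ which meets $\Alt(k_{l+1}) < N_{l+1}$ non-trivially contains $N_l$.
\item There is an automorphism $\alpha$ of $N$ whose restriction to $N_n$ is conjugate in $N$ to $\Delta_n$, for every even $n$.
\end{enumerate}
\end{lem}
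\begin{proof}
We use two observations. The first is Fell's absorption principle. If $R$ is the regular representation of a finite group $Q$ and $\psi : Q \to \Mon_k(L)$ is a homomorphism, then the monomial matrix $\sum_{q \in Q}\psi(q) \ot E_{qq}$ conjugates $1 \ot R$ to $\psi \ot R$. It is a permutation matrix if $\psi$ takes values in permutation matrices.

The second is that $\iota_n^{-1}(K_i^{k_{n+1}}) = K_i^{k_n}$ for $i \geq n$. So for $l \leq n$, the restriction of $R_n$ to $N_l$ is a multiple of the regular representation of $N_l/K_n^{k_l}$.

(1) Exchange the two summands and the last two tensor factors.

(2) The matrix $j_n(g,\varphi(g))$ is the direct sum of
\[g \ot R_n(g) \ot R_n(\varphi(g)) \quad \text{and} \quad \varphi(g) \ot R_n(g) \ot R_n(\varphi(g)).\]
In each summand, $R_n(g)$ absorbs the factors involving $\varphi$. What remains is $j_n(g,e)$.

(3) By simplicity, the subgroup contains $\Alt(k_{l+1})$. In the quotient of $N_{l+1}$ by the normal closure of $\Alt(k_{l+1})$, the commuting coordinate copies of $L$ are identified. So this quotient is generated by an abelian image of $L$ and by the image of a transposition, which commutes with it. It is therefore abelian of exponent at most $2$. Up to a permutation, $\iota_l(g)$ is a direct sum of $|Q_l|$ equal blocks. Thus it is a product of an even number of conjugate elements, and it vanishes in this quotient.

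(4) For $s \in \{1/4,1/2,1\}$, define $\iota_n^s : N_n \to N_{n+1}$ by
\[\iota_n^s(g) = (g^{\oplus a} \oplus 1_{k_n}^{\oplus b}) \ot R_n(g), \quad \text{where } a = 2s|Q_n|,\ a+b = 2|Q_n|.\]
Then $\iota_n$ is conjugate to $\iota_n^{1/2}$, and by absorption $\Delta_n$ is conjugate to $\iota_n^1$. For each $s$, the representation $R_{n+1} \circ \iota_n^s$ is equivalent to the same multiple $R'$ of the regular representation of $N_n/K_{n+1}^{k_n}$, and $R'$ absorbs $R_n$. Hence $\iota_{n+1}^{s'} \circ \iota_n^s$ is conjugate to a map $g \mapsto (g^{\oplus a'} \oplus 1_{k_n}^{\oplus b'}) \ot R'(g)$ with $a'/(a'+b') = ss'$. Its conjugacy class depends only on $ss'$.

We finish with the usual intertwining argument for inductive limits. Let $\gamma_n = \Delta_n$ for even $n$ and $\gamma_n = \iota_n^{1/4}$ for odd $n$. Then $\gamma_{n+1} \circ \gamma_n$ is conjugate to the inclusion $N_n \subset N_{n+2}$. After composing $\gamma_1,\gamma_2,\dots$ successively with inner automorphisms, we may assume that it is equal to this inclusion for all $n$. Then $\gamma_{n+2}$ extends $\gamma_n$. So the even $\gamma_n$ define an endomorphism $\alpha$ of $N$, and the odd ones define its inverse.
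\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
The group $\Gamma = N \rtimes_\alpha \Z$ is countable and contains $F_2$. Assume that $\pi$ is a traceable factorial representation of $\Gamma$, and that the trace $\tau$ of $M = \pi(\Gamma)''$ satisfies $\tau(1) = \infty$. Put $M_0 = \pi(N)''$ and $\|y\|_2 = \tau(y^*y)^{1/2}$. Recall that $\|\cdot\|_2$ is weakly lower semi-continuous on bounded sets.

{\bf Claim 1.} For every non-zero $z \in \cZ(M_0)$, there are $l$ and a positive $x \in C^*(N_l)$ such that $\tau(\pi(x)) < \infty$ and $z\pi(x) \neq 0$.

Let $I \subset C^*(\Gamma)$ be the kernel of $\pi$. It is prime, hence primitive by separability. Let $J$ be the preimage under $\pi$ of the norm closed ideal of $M$ generated by the elements of finite trace. By assumption $I \subsetneq J$.

Denote by $\beta$ the dual action of $\T$ on $C^*(\Gamma) = C^*(N) \rtimes \Z$. If we had $\beta_\omega(J) \subset I$ for some $\omega \in \T$, then $\beta_{\omega^k}(J) \subset I$ for all $k \geq 1$. Letting $\omega^k \to 1$ along a subsequence would give $J \subset I$. So $I$ does not belong to the $\T$-saturation of the hull of $J$ in the primitive ideal space. This saturation is closed, because the compact group $\T$ acts continuously. Thus the ideal $\bigcap_\omega \beta_\omega(J)$ is not contained in $I$. Being $\beta$-invariant, it is generated by its intersection with $C^*(N)$, by Fej\'er summation. Hence $\pi(J \cap C^*(N)) \neq 0$.

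The support projection of $\pi(J \cap C^*(N))$ commutes with $\pi(\Gamma)$, so it is equal to $1$. The union of the ideals $J \cap C^*(N_l)$ is dense in $J \cap C^*(N)$. So $z\pi(x_0) \neq 0$ for some $l$ and some positive $x_0 \in J \cap C^*(N_l)$. Then $x = (x_0-\varepsilon)_+$ proves the claim, for small $\varepsilon > 0$.

Fix a free ultrafilter on the even integers, along which all limits in $n$ are taken. For $g \in N$, let $\chi(g)$ be the weak limit of $\pi(\kappa_n(g))$. It belongs to $\cZ(M_0)$.

{\bf Claim 2.} There is $g_0 \in N$ with $\chi(g_0) \neq 1$.

Otherwise $\pi(\kappa_n(g)) \to 1$ strongly for all $g$. Take $x$ as in Claim 1, for $z = 1$. Put $y = \pi(x)$, $y_n = \pi(\Delta_n(x))$ and $y_n' = \pi(\kappa_n(x))$. Then $y_n \to y$ strongly, and $y_n'$ converges strongly to a scalar. By Lemma \ref{tower}(4), $\Delta_n$ is the restriction of an inner automorphism of $\Gamma$, so $\|y_n\|_2 = \|y\|_2$. Since $y$ has finite trace, $\tau(yy_n) \to \tau(y^2)$. Hence $\|y_n-y\|_2 \to 0$. By Lemma \ref{tower}(1) we have $\|y_n-y_n'\|_2 = \|y_n-y\|_2$, so $\|y_n'-y\|_2 \to 0$ as well. Thus $y$ is a non-zero scalar of finite trace, which is absurd.

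Let $q \in \cZ(M_0)$ be the support projection of $1-\chi(g_0)$. It is non-zero. Fix $l_0$ such that $g_0 \in N_{l_0}$.

{\bf Claim 3.} If $l > l_0$ and $g \in \Alt(k_l) \setminus \{e\}$, then $q\big(\frac{1+\chi(g)}{2}\big)^k \to 0$ strongly as $k \to \infty$.

We first check that $\chi$ is conjugation invariant. Let $h,h' \in N$ and $z = \chi(h'hh'^{-1})-\chi(h)$. If $z \neq 0$, take $x$ as in Claim 1. For large $n$, the element $z^*\pi(x)$ commutes with $\pi(\kappa_n(h'))$. So $\tau(z^*\pi(x)\,\cdot\,)$ takes the same value at $\pi(\kappa_n(h'hh'^{-1}))$ and at $\pi(\kappa_n(h))$. In the limit $\tau(z^*\pi(x)z) = 0$, a contradiction.

Since $\chi(g)$ is a normal contraction, the powers of $(1+\chi(g))/2$ converge strongly to the projection $q' \in \cZ(M_0)$ onto the fixed vectors of $\chi(g)$. Consider the set of $h \in N$ with $\chi(h)q' = q'$. This condition means that $\pi(\kappa_n(h))q' \to q'$ strongly, so the set is a subgroup. It is normal, and it contains $g$. By Lemma \ref{tower}(3) it contains $g_0$. This gives $qq' = 0$, as claimed.

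For $x \in C^*(N_l)$ put $\|x\|_q = \|q\pi(x)\|_2 \in [0,\infty]$. If $S$ is a coset of a subgroup of $N_l$, pointwise multiplication by $1_S$ extends to a contraction $x \mapsto x_S$ of $C^*(N_l)$.

{\bf Claim 4.} For all $l$ and $i$, the maps $x \mapsto x_S$, $S \in N_l/K_i^{k_l}$, are mutually orthogonal projections of the pre-Hilbert space defined by $\{x \in C^*(N_l) \mid \|x\|_q < \infty\}$.

Choose a homomorphism $\varphi$ from $N_l$ to some $\Alt(k_{l'})$, $l' > l_0$, with kernel $S_0 := K_i^{k_l}$. For large $n$, Lemma \ref{tower}(2) provides $t_n \in N$ with $t_ngt_n^{-1} = g\kappa_n(\varphi(g))$ for $g \in N_l$. For $y \in M_0$, let $\Phi(y)$ be the weak limit of $\pi(t_n)y\pi(t_n)^*$. The map $\Phi : M_0 \to M_0$ is linear over $\cZ(M_0)$, and contractive for the operator norm and for $\|\cdot\|_2$. It satisfies
\[\Phi(\pi(g)) = \chi(\varphi(g))\pi(g), \quad \text{for } g \in N_l.\]
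By Claim 3, $\big(\frac{\id+\Phi}{2}\big)^k(q\pi(x)) \to q\pi(x_{S_0})$ strongly, first for $x \in \C[N_l]$, and then for all $x \in C^*(N_l)$ by density. So $\|x_{S_0}\|_q \leq \|x\|_q$. By translation, the same inequality holds for every coset. Contractive idempotents of a pre-Hilbert space are orthogonal projections, and ours have pairwise zero products. The claim follows.

{\bf Claim 5.} We have $\tau(q) < \infty$.

By Claim 1, there are $l$ and $x \in C^*(N_l)$ with $0 < \|x\|_q < \infty$. Write $\Lambda_i = K_i^{k_l}$. By Claim 4, we may replace $x$ by a translate of one of its components and assume that $x \in C^*(\Lambda_0)$. Replacing it next by a multiple of $x^*x$, we may also assume that $y = q\pi(x)$ is positive of finite trace and that $\|x\|_q = 1$.

The functional $\nu = \tau(y\pi(\cdot))$ is bounded on $C^*(\Lambda_0)$. By Claim 4, for each $i$ the numbers $\nu(x_S) = \|x_S\|_q^2$, $S \in \Lambda_0/\Lambda_i$, are non-negative and add up to $1$. Let $\hat x(h)$ be the Fourier coefficient of $x$ at $h \in \Lambda_0$. Approximating $x$ by finitely supported elements, we see that
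\begin{equation}\label{fourier}
x_{h\Lambda_i} \to \hat x(h)h \quad \text{in norm, as } i \to \infty.
\end{equation}
By lower semi-continuity, $|\hat x(h)|^2\tau(q) \leq 1$. So it suffices to show that some $\hat x(h)$ is non-zero.

For $\varepsilon > 0$, consider the positive definite functions on $\Lambda_0$ given by
\[f_i(h_1,\dots,h_{k_l}) = \exp\Big(-\varepsilon\sum_j \ell_i(h_j)\Big),\]
with $\ell_i$ as in Lemma \ref{walls}. They act on $C^*(\Lambda_0)$ as contractive multipliers. Since $\ell_i \leq |\cdot|$, we have $\sup_i\|f_i \cdot x - x\| \to 0$ as $\varepsilon \to 0$. So we can fix $\varepsilon$ such that $\nu(f_i \cdot x) \geq 1/2$ for all $i$. Choose $R$ with $e^{-\varepsilon R} \leq 1/4$, and let $X \subset \Lambda_0$ be the finite set of elements whose coordinates all have length at most $R$. For large $i$, Lemma \ref{walls} gives $f_i \leq 1/4$ outside $X\Lambda_{i+1}$. Therefore
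\[\frac12 \leq \nu(f_i \cdot x) = \sum_{S \in \Lambda_0/\Lambda_{i+1}} f_i(S)\nu(x_S) \leq \frac14 + \sum_{h \in X}\nu(x_{h\Lambda_{i+1}}).\]
By \eqref{fourier}, $\hat x$ cannot vanish identically on $X$. This proves the claim.

We can now conclude. Every $g \in N$ satisfies $\|g\|_q < \infty$. If $g \neq e$, then $g$ and $e$ lie in different cosets of $K_i^{k_l}$ in $N_l$, for suitable $l$ and $i$. So $\tau(q\pi(g)) = 0$ by Claim 4. The normal functional $\tau(q\,\cdot\,)$ on $M_0$ thus restricts to $\tau(q)\delta_e$ on $N$. Hence it is invariant under conjugation by $\pi(\Gamma)$, and so is its support $q$. As $M$ is a factor, $q = 1$. Claim 5 then contradicts $\tau(1) = \infty$.
\end{proof}

\end{document}
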